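\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Scaling limits for the Redner--ben-Avraham--Kahng system]{The Redner--ben-Avraham--Kahng cluster system with constant kinetic coefficients: scaling limits and domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All self-similar large time limits of the infinite dimensional Redner--ben-Avraham--Kahng cluster system with constant kinetic coefficients are identified. They are the geometric profiles, the exponential profile, and a new one-parameter family of profiles with fat tails. The domains of attraction of the geometric and fat-tailed profiles are characterized by necessary and sufficient conditions on the tail of the initial condition. Stretched exponential tails are shown to select the exponential profile, with a typical size growing as a power of $\log t$. The main tool is a gradient estimate derived from a compound Poisson representation of the solution.
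\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the large time behaviour of the `cluster eating' system of Redner, ben-Avraham, and Kahng \cite{RbAK1987}, see also \cite{dCPS2012, IKR1996}. In this model, a cluster $P_i$ carries $i\ge 1$ active sites. Two clusters $P_i$ and $P_j$ react at a rate $a_{i,j}$ and are replaced by a cluster $P_{|i-j|}$, or both disappear if $i=j$. After the works \cite{dCPS2012, Ver2023}, global solutions with finite mass were constructed in \cite{Lau2025} for arbitrary non-negative symmetric rates. Much less is known about their dynamics, even for the constant rates $a_{i,j}=1$ considered in \cite{RbAK1987}. In that case the number densities $f=(f_i)_{i\ge1}$ solve
\begin{subequations}\label{rbk}
\begin{align}
\frac{\dd f_i}{\dd t} & = \sum_{j=1}^\infty f_{i+j} f_j - f_i\sum_{j=1}^\infty f_j\,, \qquad i\ge 1\,, \label{rbk1}\\
f_i(0) & = f_i^{in}\,, \qquad i\ge 1\,.
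\end{align}
\end{subequations}
For $m\ge0$, let $X_m$ be the space of sequences $z$ with $\|z\|_m:=\sum_{i\ge1} i^m|z_i|<\infty$, and let $X_{m,+}$ be its positive cone. We assume throughout that
\begin{equation}
f^{in}\in X_{0,+}\setminus\{0\}\,, \qquad \gcd\{i\ge 1\ :\ f_i^{in}>0\}=1\,. \label{H}
\end{equation}
The second condition is only a normalization: if the greatest common divisor is $d$, then $(f_{di})_{i\ge1}$ solves~\eqref{rbk1} and the other components vanish. The right-hand side of~\eqref{rbk1} is locally Lipschitz continuous in $X_0$, preserves non-negativity, and decreases $\|f\|_0$. Hence~\eqref{rbk} has a unique solution $f\in C^1([0,\infty),X_{0,+})$. We set
\begin{equation*}
T(t,x):=\sum_{i>x} f_i(t)\,, \qquad T^{in}(x):=T(0,x)\,, \qquad N(t):=T(t,0)\,, \qquad t,x\ge0\,.
\end{equation*}

Da Costa, Pinto, and Sasportes found in \cite{dCPS2012} the self-similar solutions
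\begin{equation}
f_i(t)=\frac{u_i^\alpha}{t+t_0}\,, \qquad u_i^\alpha:=(1-\alpha^2)\alpha^{i-1}\,, \qquad \alpha\in[0,1)\,,\quad t_0>0\,, \label{geo}
\end{equation}
where $0^0=1$. For finitely supported initial conditions, they proved in \cite{dCPS2015} the logarithmic asymptotics predicted in \cite{RbAK1987}, which imply $tf(t)\to u^0$. Their proof starts from the last equation of the finite system, and the behaviour of solutions with infinite support is left as an open problem in the final section of \cite{dCPS2015}. To our knowledge, no convergence result towards~\eqref{geo} with $\alpha>0$ is available. Our first theorem gives the exact domain of attraction of each of these solutions.

\begin{theorem}\label{thm1}
Assume~\eqref{H} and let $\alpha\in[0,1)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\displaystyle\lim_{t\to\infty} tf_i(t)=(1-\alpha^2)\alpha^{i-1}$ for all $i\ge1$;
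\item[(b)] $\displaystyle\lim_{n\to\infty} T^{in}(n)^{1/n}=\alpha$.
\end{itemize}
In that case, $tf(t)\to u^\alpha$ in $X_m$ for every $m\ge0$.
\end{theorem}

For initial conditions which decay more slowly, the typical size of the surviving clusters may grow, and sizes have to be rescaled. The amplitude is always of order $1/t$, since $1+o(1)\le tN(t)\le2$ by Lemma~\ref{lem1} below. This leads to the following notion.

\begin{definition}\label{def}
A profile is a non-increasing and right-continuous function $\Phi:[0,\infty)\to[0,\infty)$ which vanishes at infinity and is not identically zero. Given a measurable function $s:(0,\infty)\to(0,\infty)$, we say that $f$ is asymptotically self-similar with scale $s$ and profile $\Phi$ if
\begin{equation}
\lim_{t\to\infty} tT(t,s(t)x)=\Phi(x) \label{ass}
\end{equation}
at every point $x>0$ at which $\Phi$ is continuous.
\end{definition}

If $\Phi$ is continuous and $\Phi(0)=2$, then~\eqref{ass} is uniform in $x\ge0$, by monotonicity and the bound $tN\le 2$. Theorem~\ref{thm1} corresponds to $s\equiv1$ and to the geometric profile $G_\alpha(x):=(1+\alpha)\alpha^{\lfloor x\rfloor}$.

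Recall that a measurable function $U$, positive near infinity, is regularly varying with index $p$, written $U\in RV_p$, if $U(cx)/U(x)\to c^p$ as $x\to\infty$ for all $c>0$. Algebraic tails give rise to a new family of profiles.

\begin{theorem}\label{thm2}
Let $\gamma>0$. There is a unique profile $\Phi_\gamma$ such that, for $x>0$,
\begin{equation}
\Phi_\gamma(x)=\frac{1}{\Gamma(\gamma)}\int_0^\infty q^{\gamma-1}\exp\left(-qx-\gamma\int_0^\infty \frac{1-e^{-qy}}{y}\,\Phi_\gamma(y)\ \dd y\right)\dd q\,. \label{prof}
\end{equation}
It is completely monotone, $\Phi_\gamma(0)=2$, and $x^\gamma\Phi_\gamma(x)\to1$ as $x\to\infty$. Under assumption~\eqref{H}, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is asymptotically self-similar with some scale $s$ and profile $\Phi_\gamma$;
\item[(b)] $T^{in}\in RV_{-\gamma}$.
\end{itemize}
In that case, $tT^{in}(s(t))\to1$ and $s\in RV_{1/\gamma}$. If moreover $\gamma>1$, then $\|f(t)\|_1\sim \|\Phi_\gamma\|_{L^1}\, s(t)/t$ as $t\to\infty$.
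\end{theorem}

Each $\Phi_\gamma$ provides a self-similar solution to the continuous version of~\eqref{rbk1} studied in \cite{VGdC2023}, see Section~\ref{sec.4}. We next turn to tails lying between those of Theorems~\ref{thm1} and~\ref{thm2}, and set $h:=-\log T^{in}$.

\begin{theorem}\label{thm3}
Assume~\eqref{H}, let $\kappa\in(0,1)$, and set $\theta:=\kappa/(1-\kappa)$. The following are equivalent:
\begin{itemize}
\item[(a)] $f$ is asymptotically self-similar with profile $2e^{-x}$ and a scale $s$ such that $\tau\mapsto s(e^\tau)$ belongs to $RV_{1/\theta}$;
\item[(b)] $h\in RV_\kappa$.
\end{itemize}
In that case, $\|f(t)\|_1\sim 2s(t)/t$ and, with $b(\tau):=\inf\{x\ge 0\,:\,h(x)>\tau\}$,
\begin{equation}
s(t)\sim c_\kappa\frac{b(\log t)}{\log t}\,, \qquad c_\kappa:=\frac1\kappa\left(\frac{J_\kappa}{1-\kappa}\right)^{1/\theta}, \qquad J_\kappa:=\int_1^\infty\frac{2w^{-\theta}}{(1+w)^2}\ \dd w\,. \label{ck}
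\end{equation}
\end{theorem}

For instance, $f_i^{in}=e^{-\sqrt i}$ gives $s(t)\sim(8\log2-4)\log t$. Our last result shows that there is no other profile.

\begin{theorem}\label{thm4}
Assume~\eqref{H} and that $f$ is asymptotically self-similar with scale $s$ and profile $\Phi$. After multiplying $s$ by a positive constant and dilating $\Phi$ accordingly, one of the following holds:
\begin{itemize}
\item[(G)] $\Phi=G_\alpha$ for some $\alpha\in[0,1)$, $s(t)\to1$, and $T^{in}(n)^{1/n}\to\alpha$;
\item[(E)] $\Phi(x)=2e^{-x}$, $s\in RV_0$, $s(t)\to\infty$, and $T^{in}(n)^{1/n}\to1$;
\item[(F)] $\Phi=\Phi_\gamma$ for some $\gamma>0$, $T^{in}\in RV_{-\gamma}$, and $tT^{in}(s(t))\to1$.
\end{itemize}
\end{theorem}

In particular, dynamical scaling fails for every choice of the scale as soon as $T^{in}(n)^{1/n}$ has no limit. This happens if $f_i^{in}=2^{-i}$ when $i\in\{1,2,4,8,\dots\}$ and $f_i^{in}=0$ otherwise. If the powers of two are replaced by the squares, then $tf(t)\to u^{1/2}$. The only domain of attraction which we do not determine completely is that of the exponential profile, since Theorem~\ref{thm3} does not cover all slowly varying scales.

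These results are the counterpart for~\eqref{rbk} of the classification obtained by Menon and Pego \cite{MePe2004} for the solvable kernels of Smoluchowski's coagulation equation, and the formulation in terms of regular variation is modelled on theirs. There are two main differences. For Smoluchowski's equation with constant kernel, all solutions with finite mass approach the same profile, whereas all three types of profiles occur here within $X_{1,+}$. Moreover, the gain term in~\eqref{rbk1} is a correlation instead of a convolution, so that the Laplace transform does not reduce~\eqref{rbk} to a scalar differential equation.

Our starting point in Section~\ref{sec.2} is that $f(t)$ is the average of $f^{in}$ shifted by a compound Poisson variable with L\'evy measure $\int_0^tf(t')\,\dd t'$. Although this measure is unknown, the formula yields an estimate, Lemma~\ref{lem3}, which converts rough information on $\log T^{in}$ into sharp information on the ratios $T(t,x+j)/T(t,x)$. It plays the role of Hamilton's gradient estimate for the heat equation \cite{Ham1993}. We combine it with a uniform aperiodicity bound to prove Theorem~\ref{thm1} in Section~\ref{sec.3}. Section~\ref{sec.4} deals with fat tails and rests on a uniqueness result for the limit equation with the singular initial tail $x^{-\gamma}$. Theorem~\ref{thm3} is proved in Section~\ref{sec.5} by a large deviation analysis. The proofs of Theorem~\ref{thm4} and of the necessity part of Theorem~\ref{thm2} are given in Section~\ref{sec.6}.

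We freely use the uniform convergence theorem, Potter's bounds, and the existence of asymptotic inverses for regularly varying functions \cite[Theorems~1.5.2, 1.5.6, and~1.5.12]{BGT1987}.

\section{Representation formula and estimates}\label{sec.2}

From now on, $f^{in}$ satisfies~\eqref{H} and $\tau:=\log t$. The letters $c$ and $C$ denote positive constants which do not depend on time. For $j\ge1$, $d\ge2$, and $q\ge0$, we define
\begin{equation*}
\Lambda_j(t):=\int_0^tf_j(t')\ \dd t'\,, \qquad N_d:=\sum_{d\nmid i}f_i\,, \qquad \Psi(t,q):=\sum_{j=1}^\infty\big(1-e^{-qj}\big)\Lambda_j(t)\,.
\end{equation*}
Observe that, for $q>0$,
\begin{equation}
\Psi(t,q)=q\int_0^t\int_0^\infty e^{-qx}\,T(t',x)\ \dd x\,\dd t'\,. \label{psi}
\end{equation}

\begin{lemma}\label{lem1}
There is $t_*>0$ such that, for $t>0$ and $d\ge2$,
\begin{gather}
\frac{\dd N}{\dd t}=-\frac{N^2}{2}-\frac12\sum_{j=1}^\infty f_j^2\,, \qquad \frac{\dd N_2}{\dd t}=-N_2^2\,, \label{n1}\\
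\frac{1}{t+t_*}\le N_d(t)\le N(t)\le\frac2t\,. \label{n2}
\end{gather}
In addition, for $t\ge1$,
\begin{equation}
\tau-C\le\sum_{j=1}^\infty\Lambda_j(t)\le2\tau+C\,, \qquad \frac{\Lambda_1(t)}{2}+\sum_{j=1}^\infty\Lambda_j(t)\ge\frac{3\tau}{2}-C\,. \label{n3}
\end{equation}
\end{lemma}

\begin{proof}
For a bounded sequence $(\vartheta_i)_{i\ge0}$ with $\vartheta_0=0$,
\begin{equation*}
\frac{\dd}{\dd t}\sum_i\vartheta_if_i=\frac12\sum_{j,k}\big(\vartheta_{|j-k|}-\vartheta_j-\vartheta_k\big)f_jf_k\,.
\end{equation*}
This gives the identities~\eqref{n1}, which are already in \cite{dCPS2012}, and thus $N\le2/t$. For $\vartheta_i=\mathbf 1_{d\nmid i}$, the bracket is at least $-2$ and vanishes if $d$ divides $j$ or $k$. Hence $\dd N_d/\dd t\ge-N_d^2$. By~\eqref{H}, each $N_d(0)$ is positive, and $N_d(0)\ge f_i^{in}$ for $d>i$. Therefore $1/t_*:=\inf_dN_d(0)>0$, and we obtain~\eqref{n2} and the first part of~\eqref{n3}.

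Finally, $f_j\le N-N_j$ for $j\ge2$, so that $\sup_jf_j\le f_1+N-1/(t+t_*)$. By~\eqref{n1},
\begin{equation*}
-\frac{\dd}{\dd t}\log N\le\frac N2+\frac12\sup_jf_j\le N+\frac{f_1}{2}-\frac{1}{2(t+t_*)}\,.
\end{equation*}
We integrate and use $N\le2/t$ to complete the proof.
\end{proof}

For $0\le t_1\le t_2$, let $(Z_j)_{j\ge1}$ be independent Poisson variables with means $\Lambda_j(t_2)-\Lambda_j(t_1)$, and set $S_{t_1,t_2}:=\sum_jjZ_j$. We call $Z_j$ the number of jumps of size $j$. The total number of jumps is almost surely finite. We write $S_t:=S_{0,t}$ and, unless otherwise stated, $(Z_j)$ refers to $S_t$. For a sequence $g=(g_j)_{j\ge1}$, we put $\langle g,Z\rangle:=\sum_jg_jZ_j$. If $g$ is bounded and $q\ge0$, then
\begin{equation}
\E\, e^{\langle g,Z\rangle-qS_t}=\exp\Big(-\Psi(t,q)+\sum_j\Lambda_j(t)e^{-qj}\big(e^{g_j}-1\big)\Big)\,. \label{lap}
\end{equation}

\begin{proposition}\label{prop2}
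For $0\le t_1\le t_2$, $i\ge1$, and $x\ge0$,
\begin{equation}
f_i(t_2)=\E\, f_{i+S_{t_1,t_2}}(t_1)\,, \qquad T(t_2,x)=\E\, T(t_1,x+S_{t_1,t_2})\,. \label{rep}
\end{equation}
Moreover, $-N^2\le\partial_tT\le0$.
\end{proposition}

\begin{proof}
Let $B$ be the shift on $X_0$ defined by $(Bz)_i=z_{i+1}$. Equation~\eqref{rbk1} reads $\dd f/\dd t=A(t)f$, where the bounded operators $A(t):=\sum_jf_j(t)(B^j-\mathrm{id})$ commute and depend continuously on $t$. Hence $f(t_2)=\exp\big(\int_{t_1}^{t_2}A(t)\,\dd t\big)f(t_1)$, which is the first identity. Summing over $i>x$ gives the second one. The last statement follows from $\partial_tT(t,x)=\sum_jf_j(t)[T(t,x+j)-T(t,x)]$.
\end{proof}

When $T(t,x)>0$, we set
\begin{equation*}
r(t,x,y):=\frac{T(t,x+y)}{T(t,x)}\,, \qquad y\ge0\,,
\end{equation*}
and we denote by $\PP_{t,x}$ the probability measure with density $T^{in}(x+S_t)/T(t,x)$ with respect to $\PP$. The elementary identity $\E[Z_jF(Z_j)]=\Lambda_j\E F(Z_j+1)$, a special case of Mecke's formula \cite[Chapter~4]{LaPe2018}, and~\eqref{rep} give, for bounded or non-negative $g$,
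\begin{subequations}\label{mec}
\begin{align}
\E_{t,x}\langle g,Z\rangle & =\sum_jg_j\Lambda_j(t)\,r(t,x,j)\,, \label{mec1}\\
\E_{t,x}\langle g,Z\rangle^2 & =\sum_{j,k}g_jg_k\Lambda_j(t)\Lambda_k(t)\,r(t,x,j+k)+\sum_jg_j^2\Lambda_j(t)\,r(t,x,j)\,.
\end{align}
\end{subequations}
We can now state the gradient estimate.

\begin{lemma}\label{lem3}
Assume that $T^{in}(y)\le\sum_{l=1}^Lc_le^{-q_ly}$ for all $y\ge0$, with $c_l>0$ and $q_l\ge0$. If $T(t,x)>0$ and $g$ is bounded, then
\begin{multline*}
\log T(t,x)+\sum_jg_j\Lambda_j(t)\,r(t,x,j)\\
\le\log\sum_{l=1}^Lc_l\exp\Big(-\Psi(t,q_l)+\sum_j\Lambda_j(t)e^{-q_lj}\big(e^{g_j}-1\big)\Big)\,.
\end{multline*}
\end{lemma}

\begin{proof}
By~\eqref{mec1} and Jensen's inequality for $\PP_{t,x}$, the left-hand side does not exceed $\log\E\big[T^{in}(x+S_t)e^{\langle g,Z\rangle}\big]$. We bound $T^{in}(x+S_t)$ by $\sum_lc_le^{-q_lS_t}$ and use~\eqref{lap}.
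\end{proof}

The next lemma turns tightness into a quantitative tail estimate.

\begin{lemma}\label{lem4}
Let $s$ be a positive function such that
\begin{equation}
\lim_{R\to\infty}\limsup_{t\to\infty}\,tT(t,Rs(t))=0\,. \label{tight}
\end{equation}
There are $R>0$ and $t_0>0$ such that
\begin{equation*}
tT\Big(t,R\sum_{m=0}^{k-1}s(4^mt)\Big)\le2^{1-k}\,, \qquad t\ge t_0\,,\quad k\ge1\,.
\end{equation*}
\end{lemma}

\begin{proof}
Choose $R_0$ and $t_0$ such that $tT(t,R_0s(t))\le1/12$ for $t\ge t_0$. As $T$ is non-increasing in time, the expected number of jumps of $S_{t,4t}$ larger than $R_0s(t)$ is at most $1/4$. The expected total number of jumps is at most $2\log4<3$. By Markov's inequality, $\PP(S_{t,4t}\le Rs(t))\ge1/2$ with $R:=12R_0$. Then~\eqref{rep} gives $T(t,x+Rs(t))\le2T(4t,x)$ for $x\ge0$. We iterate $k$ times and use $N(4^kt)\le2/(4^kt)$.
\end{proof}

We finally show how to recover $h=-\log T^{in}$ from the large time behaviour of $f$.

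\begin{lemma}\label{lem5}
Let $s$ be a positive function. Assume that $\lambda_t:=\tau^{-1}\sum_j\Lambda_j(t)\delta_{j/s(t)}$ converges narrowly on $[0,\infty)$, as $t\to\infty$, to a measure $\lambda$ with $\lambda((0,\infty))>0$. For a given $q>0$, set
\begin{equation*}
\psi:=\int\big(1-e^{-qy}\big)\,\lambda(\dd y)\,, \qquad v:=\int ye^{-qy}\,\lambda(\dd y)>0\,, \qquad H:=1-\psi+qv\,.
\end{equation*}
\begin{itemize}
\item[(i)] For $z>v$, $\liminf_{t\to\infty}h(z\tau s(t))/\tau\ge H$.
\item[(ii)] For $0<z<v$, $\limsup_{t\to\infty}h(z\tau s(t))/\tau\le H$, provided that
\begin{equation}
\lim_{t\to\infty}\ \sup_{j\ge1}\Big(1+\frac{j}{s(t)}\Big)^2\big|r(t,0,j)-e^{-qj/s(t)}\big|=0\,. \label{unif}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $Y:=S_t/(\tau s(t))$ and $\Omega_\eps:=\{|Y-v|\le\eps\}$. Under the probability measure with density proportional to $e^{-q\tau Y}$, the $Z_j$ are independent Poisson variables with means $\Lambda_j(t)e^{-qj/s(t)}$. The mean of $Y$ then tends to $v$ and its variance is $O(1/\tau)$, so that the probability of $\Omega_\eps$ tends to one. Since $\E e^{-q\tau Y}=e^{-\tau(\psi+o(1))}$, we conclude that
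\begin{equation*}
\big|\tau^{-1}\log\PP(\Omega_\eps)-(H-1)\big|\le q\eps+o(1)\,.
\end{equation*}
If $z>v+\eps$, then $2/t\ge N(t)\ge T^{in}(z\tau s(t))\PP(\Omega_\eps)$ by~\eqref{rep}, and (i) follows as $\eps\to0$.

Under~\eqref{unif}, the formulas~\eqref{mec} with $g_j=j/(\tau s(t))$ give $\E_{t,0}Y\to v$ and $\E_{t,0}Y^2\to v^2$. Hence $\PP_{t,0}(\Omega_\eps)\ge1/2$ for large $t$. For $z<v-\eps$, this implies $N(t)\le2T^{in}(z\tau s(t))\PP(\Omega_\eps)$, and (ii) follows from~\eqref{n2}.
\end{proof}

\section{Geometric profiles}\label{sec.3}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm1}: (b) implies (a)]
For $\beta\in[0,1)$, we set
\begin{equation*}
\Theta(t,\beta):=\sum_j(1-\beta^j)\Lambda_j(t)\,,
\end{equation*}
so that $\E\beta^{S_t}=e^{-\Theta(t,\beta)}$. Since $j\beta^{j-1}\le1/(1-\beta)$, we infer from~\eqref{n3} that
\begin{equation}
|\partial_\beta\Theta(t,\beta)|\le\frac{2\tau+C}{1-\beta}\,, \qquad t\ge 1\,. \label{lip}
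\end{equation}
If $0<\beta<\alpha$, then $T^{in}(y)\ge c\beta^y$, so that $\Theta(t,\beta)\ge\tau-C$ by~\eqref{n2} and~\eqref{rep}. If $\alpha=0$, then $\Theta(t,0)\ge\tau-C$ by~\eqref{n3}. In both cases, \eqref{lip} gives
\begin{equation}
\liminf_{\beta\searrow\alpha}\ \liminf_{t\to\infty}\frac{\Theta(t,\beta)}{\tau}\ge1\,. \label{g1}
\end{equation}

\smallskip
\noindent\emph{Step 1: ratios.} Let $t_n\to\infty$, $j\ge1$, and $x\ge0$. We claim that
\begin{equation}
\Lambda_j(t_n)\ge c\log t_n\ \text{ and }\ t_nT(t_n,x)\ge c \quad\Longrightarrow\quad \lim_{n\to\infty}r(t_n,x,j)=\alpha^j\,. \label{g2}
\end{equation}
Indeed, let $\beta\in(\alpha,1)$, so that $T^{in}(y)\le C\beta^y$. We apply Lemma~\ref{lem3} with $g_j=\eps\in\mathbb R$ and $g_k=0$ for $k\ne j$, and find
\begin{equation*}
\Lambda_j(t_n)\big[\eps\, r(t_n,x,j)-\beta^j(e^\eps-1)\big]\le\log t_n-\Theta(t_n,\beta)+C\,.
\end{equation*}
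We divide by $\Lambda_j(t_n)$, let $n\to\infty$, and then let $\beta\searrow\alpha$. By~\eqref{g1},
\begin{equation*}
\limsup_{n\to\infty}\,\eps\, r(t_n,x,j)\le\alpha^j(e^\eps-1)\,.
\end{equation*}
Dividing by $|\eps|$ and letting $\eps\to0$ from both sides proves~\eqref{g2}.

\smallskip
\noindent\emph{Step 2: tightness.} Fix $\beta\in(\alpha,1)$ and an integer $J\ge1$ with $\beta^J\le1/8$. When $\alpha=0$, we take $\beta=1/8$ and $J=1$. Since $T^{in}(y)\le C\beta^y$, we have $\Theta(t,\beta)\le\tau+C$ by~\eqref{n2} and~\eqref{rep}. Together with~\eqref{n3}, this gives
\begin{equation*}
\frac\tau2-C\le\frac{\Lambda_1(t)}2+\sum_j\beta^j\Lambda_j(t)\le\frac32\sum_{j=1}^J\Lambda_j(t)+\frac{\tau}{4}+C\,.
\end{equation*}
Every sequence $t_n\to\infty$ thus has a subsequence along which $\Lambda_j(t_n)\ge c\log t_n$ for some fixed $j\le J$. Along this subsequence, $r(t_n,0,kj)\to\alpha^{kj}$ for all $k\ge1$. This follows from~\eqref{n2} and~\eqref{g2}, by induction on $k$ if $\alpha>0$ and by monotonicity if $\alpha=0$. Consequently,
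\begin{equation}
\limsup_{t\to\infty}r(t,0,kJ)\le\alpha^k\,, \qquad k\ge1\,. \label{g3}
\end{equation}
Hence~\eqref{tight} holds with $s\equiv1$, and Lemma~\ref{lem4} gives
\begin{equation}
tT(t,x)\le Ce^{-cx}\,, \qquad t\ge t_0\,,\quad x\ge0\,. \label{g4}
\end{equation}

\smallskip
\noindent\emph{Step 3: identification of the limit.} We claim that $r(t,0,m)\to\alpha^m$ for all integers $m\ge1$. For $\alpha=0$ this is~\eqref{g3}, so we assume $\alpha>0$. Consider a sequence $t_n\to\infty$ along which $t_nT(t_n,m)\to U_m$ and $\Lambda_j(t_n)/\log t_n\to\ell_j$ for all $m\ge0$ and $j\ge1$. By~\eqref{n2} and~\eqref{g4}, $U_0\ge 1$ and $\sum_{d\nmid j}\ell_j\ge1$ for every $d\ge2$. The set $D:=\{j\,:\,\ell_j>0\}$ therefore has greatest common divisor one. By~\eqref{g2}, $U_{m+j}=\alpha^jU_m$ for $m\ge0$ and $j\in D$, this identity being obvious when $U_m=0$. Thus every element of $D$ is a period of $(\alpha^{-m}U_m)_{m\ge0}$, and this sequence is constant. The claim follows.

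Together with~\eqref{g4}, the claim shows that $f(t)/N(t)\to u^\alpha/(1+\alpha)$ in every $X_m$. In particular, $N_2/N\to1/(1+\alpha)$. Since $tN_2(t)\to1$ by~\eqref{n1}, we obtain $tN(t)\to1+\alpha$, and thus $tf(t)\to u^\alpha$ in every $X_m$.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{thm1}: (a) implies (b)]
Set $u:=tf$. We first show that $u\to u^\alpha$ in $X_0$. Since $tN_2\to1=\sum_{i\text{ odd}}u_i^\alpha$, the odd components of $u$ converge in $X_0$ by Scheff\'e's lemma. Each product $u_ju_{j+1}$ contains an odd component and $u_j\le2$, so that
\begin{equation*}
\lim_{t\to\infty}\sum_ju_ju_{j+1}=\sum_ju_j^\alpha u_{j+1}^\alpha=\alpha u_1^\alpha\,.
\end{equation*}
By~\eqref{rbk1}, $\dd(\log u_1)/\dd\tau=1+\alpha-tN+o(1)$. Now $\log u_1$ converges, and $tN$ is a Lipschitz continuous function of $\tau$ by~\eqref{n1} and~\eqref{n2}. Hence $tN\to1+\alpha=\|u^\alpha\|_0$, and $u\to u^\alpha$ in $X_0$. In particular, \eqref{g4} holds by Lemma~\ref{lem4}.

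We may now apply Lemma~\ref{lem5} with $s\equiv1$, $\lambda=\sum_ju_j^\alpha\delta_j$, and $q=-\log\beta$, $\beta\in(0,1)$. Here
\begin{equation*}
\psi=\frac{(1+\alpha)(1-\beta)}{1-\alpha\beta}\,.
\end{equation*}
For $\beta\ge\alpha$, we have $\psi\le1$ and $H\ge qv$, so that Lemma~\ref{lem5}~(i) gives $\liminf_{x\to\infty}h(x)/x\ge q$. This proves (b) when $\alpha=0$. When $\alpha>0$, we take $\beta=\alpha$. Then $H=qv$, and~\eqref{unif} follows from~\eqref{g4} and the convergence of $u$. Lemma~\ref{lem5}~(ii) gives $\limsup_{x\to\infty}h(x)/x\le q$ and completes the proof.
\end{proof}

\section{Profiles with fat tails}\label{sec.4}

We fix $\gamma>0$ and set $\rho(\dd q):=q^{\gamma-1}\dd q/\Gamma(\gamma)$, so that $x^{-\gamma}=\int_0^\infty e^{-qx}\rho(\dd q)$. In view of~\eqref{psi} and~\eqref{rep}, the limit problem is to find a measurable function $V:(0,\infty)^2\to[0,\infty)$ such that $tV$ is bounded and
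\begin{equation}\label{V}
\begin{split}
V(t,x) & =\int_0^\infty e^{-qx-\Psi_V(t,q)}\,\rho(\dd q)\,,\\
\Psi_V(t,q) & :=q\int_0^t\int_0^\infty e^{-qy}\,V(t',y)\ \dd y\,\dd t'\,.
\end{split}
\end{equation}

\subsection{Uniqueness}

The difference of two solutions is tested against its time primitive, as in Ole\u\i nik's uniqueness proof for the porous medium equation, see \cite[Chapter~5]{Vaz2007}. What makes this work here is the complete monotonicity of $x^{-\gamma}$.

\begin{lemma}\label{lem6}
Problem~\eqref{V} has at most one solution.
\end{lemma}

\begin{proof}
Let $V_1$ and $V_2$ be two solutions, $\Psi_k:=\Psi_{V_k}$, and $W(t,x):=\int_0^t(V_1-V_2)(t',x)\,\dd t'$. We fix $t_1>0$. For $0<p\le\gamma$, we have $V_k\le\min\{C/t,x^{-\gamma}\}\le Ct^{p/\gamma-1}x^{-p}$, whence
\begin{equation}
\int_0^{t_1}V_k(t,x)\ \dd t\le C(p)x^{-p}\,, \qquad x>0\,,\quad k=1,2\,. \label{v1}
\end{equation}
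The set $P$ of exponents $p>0$ for which $x^pW$ is bounded on $(0,t_1]\times(0,\infty)$ is thus an interval containing $(0,\gamma]$. If $p\in P$ and $p<1$, then $|\Psi_1-\Psi_2|\le Cq^p$. By~\eqref{V}, this gives $|V_1-V_2|\le Cx^{-p-\gamma}$, so that $p+\gamma\in P$. Therefore $P\supset(0,1+\gamma)$ and
\begin{equation}
|W(t,x)|\le C\min\big\{x^{-1/4},x^{-1-\gamma/2}\big\}\,, \qquad 0<t\le t_1\,,\quad x>0\,. \label{v2}
\end{equation}
In particular, $W(t,\cdot)$ is integrable. The measures $e^{-\Psi_k(t,\cdot)}\rho$ are finite because $V_k(t,\cdot)$ is bounded. Fubini's theorem then gives, for $0<t\le t_1$,
\begin{equation*}
\int_0^\infty W(V_1-V_2)\ \dd x=\int_0^\infty\frac{\Psi_1-\Psi_2}{q}\,\big(e^{-\Psi_1}-e^{-\Psi_2}\big)\,\rho(\dd q)\le0\,.
\end{equation*}
By~\eqref{v1} with $p$ small and~\eqref{v2}, the function $W(V_1-V_2)=\partial_t(W^2/2)$ is integrable on $(0,t_1)\times(0,\infty)$. Integrating in time gives $\int_0^\infty W(t_1,x)^2\,\dd x\le0$. Hence $\Psi_1=\Psi_2$ and $V_1=V_2$.
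\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm2}: existence of $\Phi_\gamma$, and (b) implies (a)]
Assume that $T^{in}\in RV_{-\gamma}$, which is the case for $f_i^{in}=i^{-1-\gamma}$. Let $s$ be any scale with $tT^{in}(s(t))\to1$. Such scales exist and belong to $RV_{1/\gamma}$. For a large real parameter $n$, we define
\begin{equation*}
V_n(t,x):=nT(nt,s(n)x)\,.
\end{equation*}
Then $V_n(0,x)\to x^{-\gamma}$ uniformly on $[x_0,\infty)$ for each $x_0>0$. Since $y^{\gamma+1}T^{in}(y)$ is locally bounded and belongs to $RV_1$, we also have $V_n(0,x)\le Cx^{-\gamma-1}$ for $x\le1$. Consequently, with $\delta:=1/(2\gamma+2)$,
\begin{equation}
V_n(t,x)\le\min\{2/t,V_n(0,x)\}\le Ct^{\delta-1}\big(1+x^{-1/2}\big)\,. \label{v3}
\end{equation}
The functions $V_n$ are monotone in $x$ and satisfy $|\partial_tV_n|\le4/t^2$. By Helly's theorem, every sequence $n\to\infty$ has a subsequence along which $V_n$ converges pointwise on $(0,\infty)^2$ to a function $V\le\min\{2/t,x^{-\gamma}\}$.

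By~\eqref{psi}, \eqref{v3}, and dominated convergence, $\Psi(nt,q/s(n))\to\Psi_V(t,q)$. The bounds on $V$ also ensure that $\Psi_V(t,q)\to0$ as $q\to0$. Hence $S_{nt}/s(n)$ converges in law to a finite random variable $\hat S_t$ with Laplace transform $e^{-\Psi_V(t,\cdot)}$. Passing to the limit in~\eqref{rep}, we find
\begin{equation}
V(t,x)=\E\big(x+\hat S_t\big)^{-\gamma}\,, \label{v4}
\end{equation}
so that $V$ solves~\eqref{V}. By Lemma~\ref{lem6}, $V$ depends only on $\gamma$ and the whole family $(V_n)$ converges. For $t=1$, this is~\eqref{ass} with $\Phi_\gamma:=V(1,\cdot)$, which we extend by continuity to $x=0$.

By~\eqref{V} and~\eqref{v4}, $\Phi_\gamma$ is completely monotone and $x^\gamma\Phi_\gamma(x)\to1$. Letting $n\to\infty$ in the identity $tV_n(t,x)=V_{nt}(1,xs(n)/s(nt))$ gives
\begin{equation*}
V(t,x)=t^{-1}\Phi_\gamma\big(xt^{-1/\gamma}\big)\,.
\end{equation*}
For functions of this form, a change of variables shows that~\eqref{V} is equivalent to~\eqref{prof}. Thus $\Phi_\gamma$ is the only profile solving~\eqref{prof}.

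Next, the measure $m_t:=e^{-\Psi_V(t,\cdot)}\rho$ has total mass $|m_t|=\Phi_\gamma(0)/t>0$, and $\partial_t\Psi_V(t,q)=\int q/(q+p)\,m_t(\dd p)$. By symmetry,
\begin{equation*}
\frac{\dd|m_t|}{\dd t}=-\iint\frac{q}{q+p}\,m_t(\dd p)\,m_t(\dd q)=-\frac{|m_t|^2}{2}\,,
\end{equation*}
whence $\Phi_\gamma(0)=2$. Finally, if $\gamma>1$, then $V_n(1,x)\le V_n(0,x)\le Cx^{-(1+\gamma)/2}$ for $x\ge1$ by Potter's bounds. Therefore $n\|f(n)\|_1/s(n)=\int_0^\infty V_n(1,x)\,\dd x\to\|\Phi_\gamma\|_{L^1}$.
\end{proof}

Differentiating~\eqref{V} shows that $\varphi:=-\partial_xV$ is a self-similar solution to the continuous equation $\partial_t\varphi(t,x)=\int_0^\infty[\varphi(t,x+y)-\varphi(t,x)]\varphi(t,y)\,\dd y$.

\section{The exponential profile}\label{sec.5}

When the typical size diverges, the bound~\eqref{n2} on $N_d$ no longer prevents the clusters from gathering near a single large size. The following lemma will exclude this.

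\begin{lemma}\label{lem7}
For each $\eps>0$ there is $K\ge1$ with the following property. If $\ell\ge1$, $x\ge K\ell$, and $\sum_{\ell\le j<2\ell}\Lambda_j(t)\ge K$, then
\begin{equation*}
\sum_{x\le i<x+2\ell}f_i(t)\le\eps N(t)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Fix an integer $L\ge2/\eps$. If $K\ge2(L+1)$ is large enough, then every Poisson variable $M$ with mean $\bar m\ge K$ satisfies
\begin{equation}
\PP(M=m)\le\frac\eps2\,\PP(M\le m+L)\,, \qquad m\ge0\,. \label{poi}
\end{equation}
For $m+L\le\bar m$, this holds because $\PP(M=k)$ is non-decreasing for $k\le\bar m$. For $m+L>\bar m$, it holds because $\PP(M\le\bar m)\to1/2$ and $\max_k\PP(M=k)\to0$ as $\bar m\to\infty$.

By~\eqref{rep}, it suffices to show that $\PP(x\le k-S_t<x+2\ell)\le\eps\PP(k-S_t>0)$ for all $k\ge1$. We write $S_t=S'+\xi_1+\dots+\xi_M$, where $M$ is the number of jumps with size in $[\ell,2\ell)$, the $\xi_l$, $l\ge 1$, take values in $[\ell,2\ell)$, and all these variables are independent. We condition on $S'$ and $(\xi_l)_{l\ge1}$. If the first event is not empty, let $m$ be the least value of $M$ for which it occurs. The first event is then contained in $\{m\le M\le m+1\}$, and the second one contains $\{M\le m+1+L\}$. The conclusion follows from~\eqref{poi}.
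\end{proof}

\subsection{Compactness}

In this subsection and the next one, we assume that $h\in RV_\kappa$. Then $b\in RV_{1/\kappa}$ and $h(b(\tau))\sim\tau$. Let $n\to\infty$ along an arbitrary sequence of real numbers, and set $b_n:=b(n)$ and $a_n:=b_n/n$. Note that $a_n\to\infty$ and $\log b_n=O(\log n)$. For $\sigma\ge0$ and $t=e^{n\sigma}$, we define $r_n(\sigma,x,y):=r(t,a_nx,a_ny)$ and
\begin{equation*}
\mu_\sigma^n:=t\sum_jf_j(t)\delta_{j/a_n}\,, \qquad \nu_\sigma^n:=\frac1n\sum_j\Lambda_j(t)\delta_{j/a_n}=\nu_0^n+\int_0^\sigma\mu_{\sigma'}^n\ \dd\sigma'\,.
\end{equation*}
The mass of $\mu_\sigma^n$ is at most $2$ and that of $\nu_0^n$ is $O(1/n)$. After extracting a subsequence, we may thus assume that $\nu_\sigma^n\to\nu_\sigma$ narrowly on the compact interval $[0,\infty]$ for all $\sigma\ge0$. The measure $\nu_\sigma$ is non-decreasing in $\sigma$ and has mass at most $2\sigma$. By~\eqref{n3},
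\begin{equation}
\tfrac12\nu_\sigma(\{0\})+\nu_\sigma([0,\infty])\ge\tfrac32\sigma\,. \label{e0}
\end{equation}
For $q\in(0,\infty]$, we set
\begin{equation*}
I(q):=(1-\kappa)\Big(\frac\kappa q\Big)^\theta\,, \qquad F_\sigma(q):=I(q)+\int_{(0,\infty]}\big(1-e^{-qy}\big)\,\nu_\sigma(\dd y)\,.
\end{equation*}
The lines $z\mapsto qz+I(q)$, $0<q<\infty$, are the tangents to the concave function $z^\kappa$. The function $F_\sigma$ is continuous on $(0,\infty]$ and blows up at zero, so that its set of minimizers $\mathcal M_\sigma\subset(0,\infty]$ is non-empty and compact.

\begin{lemma}\label{lem8}
Let $\sigma>0$ and $E_n(\sigma):=\int y\,r_n(\sigma,0,y)\,\nu_\sigma^n(\dd y)$.
\begin{itemize}
\item[(i)] $\min F_\sigma=\sigma$.
\item[(ii)] If $\mathcal M_\sigma=\{q_*\}$ with $q_*<\infty$, then, for $x\ge0$ and $g\in C_c((0,\infty))$,
\begin{equation*}
\lim_{n\to\infty}\int g(y)\,r_n(\sigma,x,y)\,\nu_\sigma^n(\dd y)=\int g(y)e^{-q_*y}\,\nu_\sigma(\dd y)\,.
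\end{equation*}
\item[(iii)] $\limsup_nE_n(\sigma)\le\sigma^{1/\kappa}$. If $\mathcal M_\sigma=\{\infty\}$, then $E_n(\sigma)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=e^{n\sigma}$. The functions $z\mapsto h(b_nz)/n$ converge to $z^\kappa$ uniformly on bounded subsets of $[0,\infty)$. By Potter's bounds, they lie between $z^{\kappa/2}/2$ and $2z^{(1+\kappa)/2}$ for $z\ge1$ and large $n$. Hence, for each $q\in(0,\infty)$, $T^{in}(y)\ge e^{-qy/a_n-n(I(q)+o(1))}$ uniformly in $y\ge0$. By~\eqref{lap} and~\eqref{rep},
\begin{equation}
\liminf_{n\to\infty}\frac1n\log T(t,a_nx)\ge-\min F_\sigma\,, \qquad x\ge0\,. \label{e1}
\end{equation}
In the other direction, let $0\le z_1<z_2$ and $\eps>0$. Approximating $z^\kappa$ on $[z_1,z_2]$ by finitely many of its tangents, we find a finite set $\mathcal P\subset(0,\infty)$ such that, for large $n$,
\begin{equation}
T^{in}(y)\le\sum_{q\in\mathcal P}e^{-qy/a_n-n(I(q)-\eps)}\,, \qquad z_1b_n\le y\le z_2b_n\,. \label{e2}
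\end{equation}
If $z_1>0$, we may take $\mathcal P\subset(0,\kappa z_1^{\kappa-1}]$. Also, $T^{in}(y)\le e^{-n(z_2^\kappa-\eps)}$ for $y\ge z_2b_n$.

We apply Lemma~\ref{lem3} with the sum of these two bounds, $z_1=0$, and $g_j=g(j/a_n)$. We divide by $n$, let $n\to\infty$, and then let $z_2\to\infty$ and $\eps\to0$. This gives
\begin{multline}
\limsup_{n\to\infty}\left[\frac1n\log T(t,a_nx)+\int g(y)\,r_n(\sigma,x,y)\,\nu_\sigma^n(\dd y)\right]\\
\le\sup_{0<q<\infty}\left[-F_\sigma(q)+\int e^{-qy}\big(e^{g(y)}-1\big)\,\nu_\sigma(\dd y)\right]. \label{e3}
\end{multline}
Since $n^{-1}\log N(t)\to-\sigma$, statement (i) follows from~\eqref{e1} and~\eqref{e3} with $x=0$ and $g=0$. Moreover, $n^{-1}\log T(t,a_nx)\to-\sigma$ for every $x\ge0$.

In case (ii), $F_\sigma-\sigma$ is bounded away from zero outside any neighbourhood of $q_*$. We replace $g$ by $\pm\eps g$ in~\eqref{e3}, add $\sigma$ to both sides, divide by $\eps$, and let $\eps\searrow0$ to obtain (ii).

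Finally, $E_n(\sigma)=\E_{t,0}S_t/b_n$ by~\eqref{mec1}. If $z_2^\kappa>\sigma$, then the above bounds on $h$ give $\sup_{z\ge z_2}zT^{in}(b_nz)=o(e^{-n\sigma})$. The contribution of $\{S_t\ge z_2b_n\}$ to $E_n(\sigma)$ thus vanishes in the limit, which proves the first part of (iii). If $\mathcal M_\sigma=\{\infty\}$ and $z_1>0$, then the minimum of $F_\sigma$ on $(0,\kappa z_1^{\kappa-1}]$ exceeds $\sigma$. By~\eqref{e2} with $\eps$ small, $\PP_{t,0}(z_1b_n\le S_t\le z_2b_n)\to0$. Hence $\limsup_nE_n(\sigma)\le z_1$ for all small $z_1>0$.
\end{proof}

We next rule out the degenerate limits.

\begin{proposition}\label{prop9}
For $0<\sigma'<\sigma$, there holds $\nu_\sigma(\{\infty\})=0$, $\infty\notin\mathcal M_\sigma$, and $\max\mathcal M_\sigma\le\min\mathcal M_{\sigma'}$.
\end{proposition}

\begin{proof}
Let $0<\sigma_1<\sigma_2$, and let $\bar E$ be the supremum of $\limsup_nE_n(\sigma)$ over $\sigma\in[\sigma_1,\sigma_2]$. It is finite by Lemma~\ref{lem8}. Let $\eps>0$, let $K$ be given by Lemma~\ref{lem7}, and let $\eta>0$ be such that
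\begin{equation}
\nu_{\sigma_1}([0,\eta/K))>0\,. \label{e4}
\end{equation}
We claim that, for all $\zeta>0$,
\begin{equation}
\big[(\nu_{\sigma_2}-\nu_{\sigma_1})((\eta,\infty])\big]^2\le2\sigma_2\left(\frac{2(K+1)\zeta}{\eta}+\frac{4\sigma_2\bar E}{\zeta}+4\eps\sigma_2\right). \label{e5}
\end{equation}
By the Cauchy--Schwarz inequality, the left-hand side is at most
\begin{equation*}
2\sigma_2\limsup_{n\to\infty}\int_{\sigma_1}^{\sigma_2}(\mu_\sigma^n\otimes\mu_\sigma^n)\big(\{\eta<y\le y'\}\big)\ \dd\sigma\,.
\end{equation*}
We set $w:=1+1/K$ and split this integral in two parts.

\smallskip
\noindent\emph{Step 1: pairs with $y'>wy$.} Let $A_m:=(w^m\eta,w^{m+1}\eta]$ for $m\ge0$. The measure of these pairs is at most $2\sum_m\mu_\sigma^n(A_m)\,r_n(\sigma,0,w^{m+1}\eta)$. By monotonicity,
\begin{equation*}
w^m\eta\,\nu_\sigma^n(A_m)\,r_n(\sigma,0,w^{m+1}\eta)\le E_n(\sigma)\,.
\end{equation*}
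Since $\mu_\sigma^n=\partial_\sigma\nu_\sigma^n$, the values of $\sigma$ for which $\nu_\sigma^n(A_m)\le\zeta/(w^m\eta)$ contribute at most $2\zeta/(w^m\eta)$ to the integral of the $m$-th term. For the other values, $r_n(\sigma,0,w^{m+1}\eta)\le\min\{1,E_n(\sigma)/\zeta\}$. Summing over $m$ and using Fatou's lemma, we obtain the first two terms in~\eqref{e5}.

\smallskip
\noindent\emph{Step 2: pairs with $y'\le wy$.} They correspond to sizes $\eta a_n<i\le j\le i+i/K$. Fix $z>\sigma_2^{1/\kappa}$. Since $e^{n\sigma_2}T^{in}(zb_n)\to0$, we may discard the pairs with $i>zb_n$. We call $\ell\in\{1,2,4,\dots\}$ saturated at time $t$ if $\sum_{\ell\le k<2\ell}\Lambda_k(t)\ge K$. By~\eqref{e4}, $\sum_{k<\eta a_n/K}\Lambda_k(e^{n\sigma_1})\ge cn$ for large $n$, and this sum involves $O(\log n)$ dyadic blocks. Hence some $\ell\le\eta a_n/K$ is saturated for all $t\ge e^{n\sigma_1}$.

For $i>\eta a_n$, let $\ell(i)$ be the largest $\ell\le i/K$ which is saturated at time $t$. By Lemma~\ref{lem7}, the pairs with $j<i+2\ell(i)$ have measure at most $\eps(tN)^2\le4\eps$, which gives the last term in~\eqref{e5}. For the remaining pairs, $j-i$ lies in a block $[\ell,2\ell)$ with $\ell\le zb_n$ which is not saturated. By~\eqref{rbk1} and~\eqref{n2},
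\begin{equation*}
t\sum_if_if_{i+k}=\frac{\dd(tf_k)}{\dd t}+(tN-1)f_k\le\frac{\dd(tf_k)}{\dd t}+f_k\,.
\end{equation*}
We sum over $k\in[\ell,2\ell)$ and integrate with respect to $t$ as long as $\ell$ is not saturated. The result is at most $2+K$. As $\dd\sigma=\dd t/(nt)$, each block contributes at most $(2+K)/n$, and the remaining pairs contribute $O(\log n/n)$ in total. This proves~\eqref{e5}.

\smallskip
\noindent\emph{Step 3: conclusion.} By Lemma~\ref{lem8}~(i) and~\eqref{e0},
\begin{equation}
\infty\in\mathcal M_\sigma\quad\Longrightarrow\quad\nu_\sigma((0,\infty])=\sigma\ \text{ and }\ \nu_\sigma(\{0\})>0\,. \label{e6}
\end{equation}
If $\infty\notin\mathcal M_\sigma$, then $F_\sigma-I$ is not constant, so that $\nu_\sigma((0,\infty))>0$. In both cases, \eqref{e4} holds for large $\eta$. Letting successively $\eta\to\infty$, $\zeta\to\infty$, $\eps\to0$, and $\sigma_1\to0$ in~\eqref{e5} gives $\nu_{\sigma_2}(\{\infty\})=0$.

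For $\sigma'<\sigma$, the function $F_\sigma-F_{\sigma'}$ is not identically zero by Lemma~\ref{lem8}~(i). As there is no mass at infinity, it is strictly increasing on $(0,\infty]$. If $q\in\mathcal M_\sigma$ and $q'\in\mathcal M_{\sigma'}$, then $(F_\sigma-F_{\sigma'})(q)\le(F_\sigma-F_{\sigma'})(q')$, and thus $q\le q'$.

Assume finally that $\infty\in\mathcal M_{\sigma_0}$ for some $\sigma_0>0$, and take $0<\sigma_1<\sigma_2<\sigma_0$. Then $\mathcal M_\sigma=\{\infty\}$ for $\sigma<\sigma_0$, so that $\bar E=0$. By~\eqref{e6}, condition~\eqref{e4} holds for all $\eta>0$. Letting successively $\zeta\to0$, $\eps\to0$, and $\eta\to0$ in~\eqref{e5} and using~\eqref{e6}, we find $\sigma_2=\sigma_1$, a contradiction.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm3}: (b) implies (a)]
By Proposition~\ref{prop9}, $q(\sigma):=\min\mathcal M_\sigma$ is finite and non-increasing, and $\mathcal M_\sigma=\{q(\sigma)\}$ outside a countable set. Since $I(q(\sigma))\le\sigma$, we have $q(\sigma)\to\infty$ as $\sigma\to0$.

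\smallskip
\noindent\emph{Step 1: the shape.} For $\sigma'<\sigma$, the inequality $F_{\sigma'}(q(\sigma'))\le F_{\sigma'}(\infty)$ gives
\begin{equation*}
I(q(\sigma'))\le\int_{(0,\infty)}e^{-q(\sigma')y}\,\nu_\sigma(\dd y)\,.
\end{equation*}
We let $\sigma'\to0$. Since $I$ decays only algebraically, the support of $\nu_\sigma$ contains arbitrarily small positive numbers.

Assume that $\mathcal M_\sigma=\{q(\sigma)\}$, and let $y_0>0$ belong to this support. We use Lemma~\ref{lem8}~(ii) with $g\ge0$ concentrated near $y_0$, together with the monotonicity of $r_n$ in $y$. For $x\ge0$ and $0<y'<y_0<y''$, we obtain
\begin{equation*}
\limsup_{n\to\infty}r_n(\sigma,x,y'')\le e^{-q(\sigma)y_0}\le\liminf_{n\to\infty}r_n(\sigma,x,y')\,.
\end{equation*}
Since $r_n(\sigma,0,ky)=\prod_{m=0}^{k-1}r_n(\sigma,my,y)$ and $y_0$ is arbitrarily small, we conclude that
\begin{equation}
\mathcal M_\sigma=\{q(\sigma)\}\quad\Longrightarrow\quad\lim_{n\to\infty}\ \sup_{y\ge0}\big|r_n(\sigma,0,y)-e^{-q(\sigma)y}\big|=0\,. \label{e7}
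\end{equation}
In particular, $\sup_jf_j/N\to0$ at $t=e^{n\sigma}$ for almost every $\sigma$. By~\eqref{n1} and~\eqref{n2},
\begin{equation*}
\int_0^\sigma\frac{tN}{2}\Big(1+\sum_j\frac{f_j^2}{N^2}\Big)\Big|_{t=e^{n\sigma'}}\ \dd\sigma'=\frac1n\log\frac{N(1)}{N(e^{n\sigma})}\longrightarrow\sigma\,.
\end{equation*}
As $tN\le2$, the mass of $\mu_{\sigma'}^n$ converges to $2$ in $L^1((0,\sigma),\dd\sigma')$. Together with~\eqref{e7}, this gives
\begin{equation}
F_\sigma(p)=I(p)+\int_0^\sigma\frac{2p}{p+q(\sigma')}\ \dd\sigma'\,, \qquad p\in(0,\infty)\,. \label{e8}
\end{equation}

\smallskip
\noindent\emph{Step 2: the scale.} By~\eqref{e8},
\begin{equation}
pF_\sigma'(p)=-\theta I(p)+\int_0^\sigma\frac{2p\,q(\sigma')}{(p+q(\sigma'))^2}\ \dd\sigma'\,. \label{e9}
\end{equation}
This function is strictly increasing on $(0,q(\sigma-)]$, an interval which contains $\mathcal M_\sigma$. Hence $\mathcal M_\sigma=\{q(\sigma)\}$ for every $\sigma>0$. Both limits $q(\sigma\pm)$ belong to $\mathcal M_\sigma$, so that $q$ is continuous. Furthermore, $q(\sigma)\to0$ as $\sigma\to\infty$, since otherwise the right-hand side of~\eqref{e9} at $p=q(\sigma)$ would diverge instead of being zero. Thus $q$ maps $(0,\infty)$ onto itself.

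Let $\Sigma(w)$ be the Lebesgue measure of $\{\sigma>0\,:\,q(\sigma)>w\}$. This function is finite, right-continuous, and vanishes at infinity. Given $p>0$, we choose $\sigma$ with $q(\sigma)=p$. By~\eqref{e8}, the identity $F_\sigma(p)=\sigma$ reads
\begin{equation*}
I(p)=\int_0^\infty\frac{(q(\sigma')-p)_+}{q(\sigma')+p}\ \dd\sigma'=\int_p^\infty\frac{2p\,\Sigma(w)}{(w+p)^2}\ \dd w\,.
\end{equation*}
This linear equation for $\Sigma$ is also solved by $I/J_\kappa$. The difference $\Delta:=\Sigma-I/J_\kappa$ thus satisfies $\int_p^\infty\Delta(w)(w+p)^{-2}\,\dd w=0$ for all $p>0$. Taking the right derivative gives
\begin{equation*}
\Delta(p)=-\int_p^\infty\frac{8p^2}{(w+p)^3}\,\Delta(w)\ \dd w\,.
\end{equation*}
The kernel is a positive probability density on $(p,\infty)$, so that $\Delta$ is continuous. As $\Delta$ vanishes at infinity, $|\Delta|$ cannot have a positive maximum on any interval $[p_0,\infty)$. Hence $\Sigma=I/J_\kappa$. In particular, $I(q(1))=J_\kappa$, that is, $q(1)=1/c_\kappa$.

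The limit in~\eqref{e7} for $\sigma=1$ is therefore independent of the subsequence. With $s(t):=c_\kappa b(\tau)/\tau$, we have shown that $T(t,s(t)x)/N(t)\to e^{-x}$ uniformly as $t\to\infty$. Then $\sup_jf_j/N\to0$, and~\eqref{n1} gives $\dd(1/N)/\dd t\to1/2$. Hence $tN(t)\to2$, which proves (a). Any two scales associated with the profile $2e^{-x}$ are asymptotically equivalent, whence~\eqref{ck}.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{thm3}: (a) implies (b)]
By Potter's bounds, $\sum_{m=0}^{k-1}s(4^mt)\le Ck^{2+1/\theta}s(t)$ for $k\ge1$ and large $t$. Lemma~\ref{lem4} then implies that $tT(t,s(t)x)\le C(1+x)^{-3}$ for large $t$. Combined with the uniform convergence in~\eqref{ass}, this bound gives $\|f(t)\|_1\sim2s(t)/t$, as well as~\eqref{unif} with $q=1$. In addition, for $y\ge0$,
\begin{equation*}
\lambda_t((y,\infty))=O\Big(\frac1\tau\Big)+\int_0^1t^\sigma T(t^\sigma,ys(t))\ \dd\sigma\longrightarrow\int_0^12\exp\big(-y\sigma^{-1/\theta}\big)\ \dd\sigma\,.
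\end{equation*}
Both parts of Lemma~\ref{lem5} thus apply with $q=1$. Here $\psi=\int_0^12/(1+\sigma^{-1/\theta})\,\dd\sigma<1$, so that $H>0$. The function $\tilde b(\tau):=v\tau s(e^\tau)$ belongs to $RV_{1/\kappa}$ and $h$ is monotone, so that Lemma~\ref{lem5} gives $h(\tilde b(\tau))\sim H\tau$. Hence $h/H$ is asymptotically equivalent to an asymptotic inverse of $\tilde b$, and $h\in RV_\kappa$.
\end{proof}

\section{Classification of scaling limits}\label{sec.6}

For probability measures $\pi$ and $\pi'$ on $[0,\infty)$, let $Q(\pi,\pi')$ be the law of $|X-X'|$, where $X$ and $X'$ are independent with laws $\pi$ and $\pi'$. We shall use the following result of Puri and Rubin \cite{PuRu1970} and Stadje \cite{Sta1994}: \emph{if $Q(\pi,\pi)=\pi$ and $\pi\ne\delta_0$, then $\pi$ is either an exponential law or a dilation of $\frac{1-\alpha}{2}\delta_0+\frac12\sum_{i\ge1}u_i^\alpha\delta_i$ for some $\alpha\in[0,1)$.}

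\begin{proof}[Proof of Theorem~\ref{thm4}]
Since $T(t,\cdot)$ is constant on $[0,1)$ and $\Phi$ is not constant, $\liminf_{t\to\infty}s(t)>0$. Also, \eqref{ass} implies~\eqref{tight}.

\smallskip
\noindent\emph{Step 1: regular variation of the scale.} By~\eqref{rbk1} and~\eqref{n2},
\begin{equation*}
\pi_t:=\Big(1-\frac{tN(t)}2\Big)\delta_0+\frac t2\sum_if_i(t)\delta_i
\end{equation*}
is a probability measure and solves $\partial_\tau\pi=Q(\pi,\pi)-\pi$. The flow of this equation is given by Wild's series \cite{Wil1951}
\begin{equation*}
\mathcal W_\sigma\pi=\sum_{k\ge1}e^{-\sigma}(1-e^{-\sigma})^{k-1}Q_k\,, \qquad Q_1:=\pi\,,\quad Q_k:=\frac1{k-1}\sum_{l=1}^{k-1}Q(Q_l,Q_{k-l})\,.
\end{equation*}
It commutes with dilations and is jointly continuous in $(\sigma,\pi)$ for the narrow topology. By~\eqref{ass}, the image of $\pi_t$ under $x\mapsto x/s(t)$ converges narrowly to the probability measure $\pi_\infty\ne\delta_0$ defined by $\pi_\infty((x,\infty))=\Phi(x)/2$, $x\ge0$.

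Let $\sigma\ge0$. When rescaled by $s(t)$, the measure $\pi_{e^\sigma t}$ converges to $\mathcal W_\sigma\pi_\infty$, which differs from $\delta_0$ since $\mathcal W_\sigma\pi_\infty\ge e^{-\sigma}\pi_\infty$. When rescaled by $s(e^\sigma t)$, it converges to $\pi_\infty$. Therefore $s(e^\sigma t)/s(t)$ has a limit in $(0,\infty)$, and $\mathcal W_\sigma\pi_\infty$ is the dilation of $\pi_\infty$ by this limit. By \cite[Theorem~1.4.1]{BGT1987}, $s\in RV_\omega$ for some $\omega\in\mathbb R$. Since $\liminf s>0$, we have $\omega\ge0$.

\smallskip
\noindent\emph{Step 2: the case $\omega>0$.} Set $\gamma:=1/\omega$. By Potter's bounds, $\sum_{m=0}^{k-1}s(4^mt)\le C8^{\omega k}s(t)$ for large $t$. Lemma~\ref{lem4} then provides $\delta\in(0,1)$ and $t_0>0$ such that $tT(t,xs(t))\le Cx^{-\delta}$ for $x>0$ and $t\ge t_0$. We insert this bound in~\eqref{psi} and use Potter's bounds again, increasing $t_0$ if necessary, to find
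\begin{equation*}
\Psi(t,q)\le\Psi(t_0,q)+C(qs(t))^\delta\,, \qquad t\ge t_0\,.
\end{equation*}
As $s(t)\to\infty$, we obtain $\limsup_{t\to\infty}\Psi(t,q/s(t))\le Cq^\delta$. Consequently,
\begin{equation*}
p(y):=\liminf_{t\to\infty}\PP(S_t\le ys(t))\longrightarrow1\quad\text{as }\ y\to\infty\,.
\end{equation*}

Let $U_-(x)$ and $U_+(x)$ be the lower and upper limits of $tT^{in}(xs(t))$ as $t\to\infty$. Replacing $t$ by $ct$ and using the monotonicity of $T^{in}$, we see that $cU_\pm(z)\le U_\pm(x)$ whenever $c^\omega x<z$. Hence $U_\pm(x)=c_\pm x^{-\gamma}$ with $0\le c_-\le c_+\le\infty$. By~\eqref{rep},
\begin{equation*}
T^{in}((x+y)s(t))\,\PP(S_t\le ys(t))\le T(t,xs(t))\le T^{in}(xs(t))\,.
\end{equation*}
For large $y$ and at every continuity point $x>0$ of $\Phi$, this gives
\begin{equation*}
c_+\,p(y)(x+y)^{-\gamma}\le\Phi(x)\le c_-x^{-\gamma}\,.
\end{equation*}
Thus $c_->0$ and $c_+<\infty$. Letting $x\to\infty$ and then $y\to\infty$ shows that $c_+=c_-$. After multiplying $s$ by a constant, we have $tT^{in}(xs(t))\to x^{-\gamma}$ for all $x>0$. As $T^{in}$ is monotone, this implies $T^{in}\in RV_{-\gamma}$, see \cite[Section~VIII.8, Lemma~3]{Fel1971}. By Section~\ref{sec.4}, $\Phi=\Phi_\gamma$, and (F) holds.

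\smallskip
\noindent\emph{Step 3: the case $\omega=0$.} Now $\mathcal W_\sigma\pi_\infty=\pi_\infty$ for all $\sigma\ge 0$, so that $Q(\pi_\infty,\pi_\infty)=\pi_\infty$. After multiplying $s$ by a constant, either $\Phi(x)=2e^{-x}$ or $\Phi=G_\alpha$ for some $\alpha\in[0,1)$.

Assume first that $\Phi(x)=2e^{-x}$. Then $s(t)\to\infty$, because $\Phi$ is not constant near zero. The uniform convergence in~\eqref{ass} gives $tN(t)\to2$ and $tf_j(t)\to0$ for all $j$. Hence $\Psi(t,q)\sim2\tau$ for each $q>0$. By~\eqref{n2}, \eqref{lap}, and~\eqref{rep},
\begin{equation*}
\frac1{t+t_*}\le T^{in}(n)+N(0)\PP(S_t<n)\le T^{in}(n)+N(0)e^{qn-\Psi(t,q)}\,.
\end{equation*}
The choice $\tau=2qn$ yields $T^{in}(n)\ge e^{-2qn}/2$ for large $n$. Since $q>0$ is arbitrary, (E) holds.

Assume next that $\Phi=G_\alpha$. We show that $s$ is bounded near infinity by a semi-log-convexity argument, of the kind known for Poisson semigroups \cite{GLMRS2023}. Suppose that $s_n:=s(t_n)\to\infty$ for some sequence $t_n\to\infty$. The function $s$ is locally bounded near infinity and $s(2t)/s(t)\to1$. Halving $t_n$ until $s$ first falls below $3s_n/4$, we find $t_n'\le t_n$ with $t_n'\to\infty$ and $s(t_n')/s_n\to3/4$. Let
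\begin{equation*}
A_n:=\Big\{j\ge1\ :\ \frac35<\frac{j}{s_n}\le\frac9{10}\Big\}\,, \qquad L_n:=\sum_{j\in A_n}\Lambda_j(t_n)\,.
\end{equation*}
For each $K>1$, \eqref{ass} implies that $t\sum_{j\in A_n}f_j(t)\to G_\alpha(4/5)-G_\alpha(6/5)=1-\alpha^2$ uniformly for $t\in[t_n'/K,t_n']$. Hence $L_n\to\infty$. With $x_n:=s_n/20$, \eqref{ass} also gives $r(t_n,x_n,j)\to1$ and $r(t_n,x_n,j+k)\to\alpha$ uniformly for $j,k\in A_n$. By~\eqref{mec} with $g=\mathbf 1_{A_n}/L_n$,
\begin{equation*}
\E_{t_n,x_n}\langle g,Z\rangle\to1\,, \qquad \E_{t_n,x_n}\langle g,Z\rangle^2\to\alpha<1\,,
\end{equation*}
which contradicts the Cauchy--Schwarz inequality.

Finally, let $d\in(0,\infty)$ be the limit of $s$ along a sequence $t_n\to\infty$. Then $t_nT(t_n,x)\to G_\alpha(x/d)$ for all $x>0$ which are not multiples of $d$. The limit has a jump at $d$, so that $d$ is an integer. If $d\ge2$, then this convergence and~\eqref{tight} give $t_nN_d(t_n)\to0$, in contradiction with~\eqref{n2}. Therefore $s(t)\to1$ and $tf_i(t)\to u_i^\alpha$ for all $i\ge1$. By Theorem~\ref{thm1}, (G) holds.
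\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}: (a) implies (b)]
Since $\Phi_\gamma(x)\sim x^{-\gamma}$ as $x\to\infty$, we are in case (F) of Theorem~\ref{thm4}, with the same exponent $\gamma$ and no dilation. Hence $T^{in}\in RV_{-\gamma}$ and $tT^{in}(s(t))\to1$. The remaining assertions were proved in Section~\ref{sec.4}.
\end{proof}

\end{document}
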